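# Subexponential Computational Graphs for Many-Electron Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-order perturbation theory for interacting electrons requires the repeated evaluation of a sum over factorially many Feynman diagrams. In momentum space, computational graphs based on the parquet equations compress this sum but still take factorially many irreducible topologies as input. In real space, the best known cost at order $n$ is $O(n^22^n)$. We construct a graph of size $e^{O(\sqrt n)}$ that sums every order-$n$ self-energy diagram exactly once, in either space. The gain comes from numbering the integration variables of each diagram by a two-dimensional search tree. We also prove that every cancellation-free graph in the imaginary-time representation has size $e^{\Omega(\sqrt n)}$, so the exponent is optimal up to a constant factor. A simpler numbering gives an explicit momentum-frequency recursion with at most $6n2^n+3$ operations. The subexponential bound extends to crossing-symmetric vertices, to the four-point function, and to all counterterms of the renormalized electron-gas series.

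## I. Introduction

Diagrammatic perturbation theory has become a precision tool for correlated electrons. For the uniform electron gas, it now gives the quasiparticle effective mass through sixth order [1,2]. Each further order meets three obstacles: the number of diagrams grows factorially, renormalization adds counterterm diagrams, and the integrals grow in dimension. This paper concerns the first two, which set the cost of one evaluation of the integrand.

In real space, determinants reduce this cost from factorial to exponential [3,4]. Kozik's combinatorial summation does the same by dynamic programming, and needs $O(n^22^n)$ operations when each topology is counted once [5]. This is the best bound we know of for that task [6]. Later work has generalized the method and made it faster in practice [7].

Momentum space is the natural setting for the electron gas, but it is harder. The momentum of a line depends on the whole topology, so identical subdiagrams need not give identical expressions. Hou *et al.* [1] addressed this by building computational graphs from the Dyson-Schwinger and parquet equations, and saved nearly three orders of magnitude at sixth order. Those equations do not decompose the fully irreducible vertex, however, and the number of its topologies is itself factorial (Appendix B).

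In this work, we determine how small such a graph can be.

1. All order-$n$ self-energy diagrams, including those with closed fermion loops, are summed by a graph of size $e^{O(\sqrt n)}$. It uses exactly $n$ loop momenta and performs all spin sums (Theorem 1).
2. A simpler version has size $O(n^22^n)$ in momentum and imaginary time, and needs at most $6n2^n+3$ operations in momentum and frequency (Theorem 2).
3. The bound $e^{O(\sqrt n)}$ also holds for an arbitrary two-body interaction, with direct and exchange terms combined at every vertex (Theorem 3).
4. In the imaginary-time representation, every cancellation-free graph has size at least $e^{\sqrt n/15}$ for large $n$ (Theorem 4).

These results are analytical. We report no simulations and no new value of the effective mass, and we do not bound the Monte Carlo variance.

Several ingredients are known. Dynamic programming over sets of visited vertices, and numbering by first visit, come from Ref. [5]. Our encodings of diagrams are variants of the depth-first codes for rooted maps [8,9], which are in bijection with many-body diagrams [10]. The search tree is Bentley's $k$-d tree [11], and the counting fact behind Lemma 1 is the series-parallel equality case of Sidorenko's inequality [12]. The lower bound uses parse trees in the manner of Jerrum and Snir [13]. The new steps are to use this tree to number integration variables, to route momenta so that they depend only on the states of the recursion, and to prove a lower bound that holds for every numbering.

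Section II fixes the problem and Sec. III introduces the numbering. Section IV constructs the graphs, and Sec. V proves the lower bound. Section VI treats the renormalized electron gas, and Sec. VII discusses what remains open.

## II. Diagram Sums as Computational Graphs

### A. Feynman diagrams

Consider fermions with $N_f$ degenerate spin components, a propagator $G(p,\tau)$, and an instantaneous density interaction $V(q)$. An order-$n$ diagram $D$ has $2n$ vertices, paired by $n$ interaction lines. Its $2n-1$ propagators form one open fermion line and $L$ closed loops.

All diagrams are connected and are taken up to isomorphism. The external legs exclude symmetry factors. A *bridge* is a line whose removal disconnects the diagram, and $D$ is one-particle irreducible (1PI) if no propagator is a bridge.

With $v=-V$ and $\kappa=-N_f$, the self-energy is

$$
\Sigma^{(n)}(k,i\omega)=\frac1\beta\int\prod_{i=1}^n\frac{d^dq_i\,d\tau_i}{(2\pi)^d}\sum_{D\ \mathrm{1PI}}W_D,
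\qquad
W_D=\kappa^{L}\,e^{i\omega(\tau_{\rm out}-\tau_{\rm in})}\prod v\prod G .
\tag{1}
$$

Writing down $W_D$ requires two choices. A *numbering* assigns the labels $[n]=\{1,\dots,n\}$, and hence the times $\tau_i$, to the interaction lines. A *routing* assigns the loop momenta $q_i$, possibly shifted by $k$, to the $n$ lines outside a spanning tree. Conservation then fixes the remaining momenta. Neither choice changes the integral of $W_D$, so both may be made separately for each diagram.

A tree line carries $q_i$ exactly when it lies on the cycle closed by the $i$th non-tree line. This gives a criterion that we use repeatedly:

> **(B)** A line is a bridge if and only if its momentum contains no loop variable.

In particular, setting $v(0)=0$ removes the tadpoles, as required for a neutral electron gas. In the momentum-frequency representation, each $q_i$ includes a bosonic Matsubara frequency and the times are dropped.

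### B. Graph size

A computational graph is a directed acyclic graph whose leaves are propagators, interactions, external factors and constants. Each other node adds or multiplies two inputs. The *size* is the number of nodes. As in Ref. [1], we do not count the work of evaluating a leaf. We seek a small graph whose root equals the integrand of Eq. (1).

## III. Numbering by a Search Tree

The traversals in Sec. IV meet each interaction line twice. We say that the line is *opened* at the first meeting and *closed* at the second. A recursion must remember which labels have been opened and which have been closed. We choose the numbering so that there are few possibilities.

### A. Numbering trees

A *numbering tree* is a binary tree with leaves $1,\dots,n$, in which each internal node has type 1 or type 2. Write $i<_t j$ if the lowest common ancestor of $i$ and $j$ has type $t$ and $i$ lies in its left subtree. This defines two partial orders, $<_1$ and $<_2$.

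**Lemma 1.** *Given two linear orders on a set of $n$ objects, there is exactly one numbering of the objects for which the first order extends $<_1$ and the second extends $<_2$.*

*Proof.* Suppose the root has type $t$ and has $\ell$ leaves on its left. The conditions at the root say exactly that these leaves number the first $\ell$ objects in the $t$th order. All other conditions concern one of the two subtrees alone. The claim follows by induction. ∎

We apply the lemma to the order of opening and the order of closing, and call the resulting numbering *admissible*.

A *state* is a pair $s=(A_s,C_s)$ with $C_s\subseteq A_s\subseteq[n]$, where $A_s$ is downward closed under $<_1$ and $C_s$ is downward closed under $<_2$. A linear order extends a partial order exactly when all its initial segments are downward closed. Hence a numbering is admissible exactly when the opened and closed labels form a state at every step.

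We write $s\oplus i$ for $s$ with $i$ added to $A_s$, and $s\ominus i$ for $s$ with $i$ removed from $C_s$. A term containing one of these symbols is omitted unless the operation changes $s$ into another state. The number of states is denoted by $S$.

### B. Counting states

If all nodes have type 1, lines are numbered in order of opening and $S=2^{n+1}-1$. We call this the *chain numbering*. Alternating the two types does much better.

**Lemma 2.** *For every $n$ there is a numbering tree with $S<2^{10\sqrt n}$.*

*Proof.* Take the complete tree with $4^h$ leaves whose levels alternate in type, starting with type 1. Let $\alpha_h$ and $\beta_h$ count its downward closed sets under $<_1$ and $<_2$.

Consider a node of type $t$. A downward closed set for $<_t$ either lies in the left subtree or contains all of it. The counts of the two subtrees therefore add, with one set counted twice. For the other order the subtrees are independent, so the counts multiply. Thus

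$$
\alpha_{h+1}=2\alpha_h^2-1,\qquad \beta_{h+1}=(2\beta_h-1)^2,\qquad \alpha_0=\beta_0=2 .
\tag{2}
$$

Induction gives $2\alpha_h\le4^{2^h}$ and $4\beta_h\le8^{2^h}$.

Choose the least $h$ with $4^h\ge n$, so that $2^h<2\sqrt n$, and keep only the first $n$ leaves. This cannot increase either count, since a downward closed set of the smaller order is the restriction of the one it generates in the larger order. Hence $S\le\alpha_h\beta_h<32^{2\sqrt n}$. ∎

We call this the *alternating numbering*. It splits the lines in turn by opening time and by closing time, as a $k$-d tree splits points in the plane.

## IV. Graph Construction Algorithms

### A. Diagrams as words

Walk along the open fermion line from its beginning. At each vertex, inspect the attached interaction line $i$. Call its first-met end $i$ and its other end $i'$.

- If the line has been met before, write $c_i$.
- If it is new and $i'$ lies on a fermion line that has already been entered, write $o_i$.
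- Otherwise, write $[_i$ and jump to $i'$. Go once around that loop under the same rules. On returning to $i'$, write $]_i$ and resume from vertex $i$.

Since the diagram is connected, every loop is entered exactly once. The result is a word of $2n$ letters, with one propagator between each two consecutive letters. These propagators attach to the following vertices.

| Letter | $o_i$ | $c_i$ | $[_i$ | $]_i$ |
|---|---|---|---|---|
| The preceding propagator ends at | $i$ | $i'$ | $i$ | $i'$ |
| The following propagator starts at | $i$ | $i'$ | $i'$ | $i$ |

**Lemma 3.** *This procedure is a bijection from numbered diagrams to words with the following properties:*

1. *Each label occurs either as $o_i\cdots c_i$ or as $[_i\cdots]_i$.*
2. *The brackets are properly nested.*
3. *Every bracket pair that encloses $c_i$ also encloses $o_i$.*

*Proof.* The first two properties are immediate. When $o_i$ is written, $i'$ is an unvisited vertex of a line that has been entered. That line is unfinished, so it is the current line or one from which the walk has been suspended. The brackets enclosing $c_i$ are therefore already open at $o_i$, which is property 3.

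Conversely, a word with these properties defines a connected diagram through the table. Run the walk on this diagram. By induction along the word, the loops entered so far are those whose left brackets have been passed. At $[_i$ the walk therefore finds a new loop. At $o_i$, property 3 places $i'$ on a line already entered. The walk thus reproduces the word. ∎

The letters $o_i$ and $[_i$ open label $i$, and $c_i$ and $]_i$ close it. By Lemma 1, each unnumbered diagram corresponds to exactly one admissible word.

### B. Momentum routing

Write $q_U=\sum_{i\in U}q_i$. Consider a propagator at which the state is $s$. Let $r$ be the state just before the innermost bracket that encloses it, with $r=(\emptyset,\emptyset)$ on the open line. We assign this propagator the momentum

$$
p(r,s)=k+q_{A_s\setminus(C_s\cup A_r)} .
\tag{3}
$$

An interaction line of type $o_i\cdots c_i$ carries $q_i$. For a bracket line, let $s$ be the state just before $[_i$ and $t$ the state just after $]_i$. This line carries

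$$
Q(s,t)=q_{A_t\setminus(C_t\cup A_s)} .
\tag{4}
$$

All interaction momenta flow from $i'$ to $i$.

We check conservation. The fermion momentum rises by $q_i$ at $o_i$. It falls by $q_i$ at $c_i$, because property 3 gives $i\notin A_r$. No label of $A_s$ is closed within a bracket pair that starts at $s$. The momentum of the parent line therefore rises by $Q(s,t)$ at vertex $i$. The loop leaves $i'$ with momentum $k+q_i$ and returns with $k+q_i+Q(s,t)$. Momentum is thus conserved at every vertex.

Removing the lines of type $o_i\cdots c_i$ and the first propagator of each loop leaves a spanning tree. The removed lines carry $q_i$ or $k+q_i$, so Eqs. (3) and (4) are a routing in the sense of Sec. II.

For example, $[_1\,o_2\,]_1\,c_2$ is the second-order bubble diagram. Its momentum-frequency integrand is $\kappa\,v(q_2)^2\,G(k+q_1)\,G(k+q_1+q_2)\,G(k+q_2)$.

### C. Bottom-up recursion

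A *context* $\gamma$ specifies the fermion line being traversed.

- For a loop, $\gamma=(r,j)$. It starts in the state $s_\gamma=r\oplus j$ at the vertex $j'$, and $p_\gamma(s)=p(r,s)$.
- For the open line, $\gamma=0$. It starts in $s_\gamma=(\emptyset,\emptyset)$ at a formal vertex $0$, and $p_\gamma(s)=p(s_\gamma,s)$.

Consider admissible letter sequences that lead from $s_\gamma$ to $t$, have matched brackets, obey property 3, and close no label of $A_{s_\gamma}$. The weight of a sequence is the product of the propagator before each letter, a factor $v$ for each opened line, and a factor $\kappa$ for each bracket pair. Let $X_\gamma(t,x)$ be the total weight of those sequences after which the next propagator starts at $x$. The empty sequence has weight 1, with $t=s_\gamma$ and $x$ the starting vertex.

A nonempty sequence ends in $o_i$, in $c_i$, or in a complete bracket pair. With $\tau_{i'}=\tau_i$, these cases give

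$$
\begin{aligned}
Y_\gamma(s,y)&=\sum_x X_\gamma(s,x)\,G\big(p_\gamma(s),\tau_y-\tau_x\big),\\
X_\gamma(t,i)&=v(q_i)\sum_{s:\,s\oplus i=t}Y_\gamma(s,i)+\sum_sY_\gamma(s,i)\,B_i(s,t),\\
X_\gamma(t,i')&=Y_\gamma(t\ominus i,i')\qquad(i\notin A_{s_\gamma}),\\
B_i(s,t)&=\kappa\,v\big(Q(s,t)\big)\,Y_{(s,i)}(t\ominus i,i').
\end{aligned}
\tag{5}
$$

Quantities with no contributing sequence are zero. The third line never closes a bracket label by mistake. Indeed, a label outside $A_{s_\gamma}$ that is still open after a sequence with matched brackets must have been opened by an $o$.

On the open line, the first factor $G$ is replaced by $e^{-i\omega\tau_y}$. Every later factor $G$ with momentum exactly $k$ is set to zero, which imposes the 1PI condition by (B). The root is

$$
\sum_x X_0\big(([n],[n]),x\big)\,e^{i\omega\tau_x}.
\tag{6}
$$

**Theorem 1.** *Equations (5) and (6) define a graph of size $O(n^3S^3)$. Its root equals $\sum_{D\ \mathrm{1PI}}W_D$, with each diagram appearing once. With the alternating numbering, the size is $e^{O(\sqrt n)}$.*

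*Proof.* Each $X_\gamma(t,\cdot)$ depends only on nodes whose current state $s$ has $|A_s|+|C_s|<|A_t|+|C_t|$, so the graph is acyclic. The root sums the admissible words of 1PI diagrams, once each. By Lemmas 1 and 3, these correspond one to one to the diagrams. By Sec. IV B, each has the weight $W_D$.

There are $O(nS)$ contexts and hence $O(n^2S^2)$ quantities $X$, $Y$ and $B$. Each takes $O(n+S)$ operations. Lemma 2 gives the last claim. ∎

The graph can be generated from Eq. (5) in time polynomial in $n$ and $S$, without listing any diagram.

The same recursion works in real space. There the leaves are $G(x\to y)$ and $v(i,i')$, evaluated at the coordinates of the labelled vertices. The 1PI rule removes later open-line propagators whose state has $A_s=C_s$. Omitting this rule gives all connected Green's function diagrams. The cost of summing each connected topology once thus falls from the $O(n^22^n)$ of Ref. [5] to $e^{O(\sqrt n)}$.

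### D. An explicit graph for accessible orders

The constants in Theorem 1 are large, and its bound falls below $2^n$ only at orders far beyond those in use. At accessible orders the chain numbering is the useful choice.

With this numbering, $A_s=[b]$ for some $b$, and closings are unconstrained by $<_2$. On the loop entered through line $j$, Eq. (5) neither closes a label below $j$ nor uses its momentum. A node therefore depends only on $j$, on $b$, and on the set $U\subseteq\{j+1,\dots,b\}$ of open labels above $j$. For the open line, put $j=0$ and $q_0=0$.

In the momentum-frequency representation, Eq. (5) becomes

$$
\begin{aligned}
X_j(b,U)&=\mathbf 1_{b\in U}\,v(q_b)\,Y_j(b-1,U\setminus\{b\})\\
&\quad+\sum_{\substack{j<a\le b\\ a\notin U}}\Big[Y_j(b,U\cup\{a\})+Y_j(a-1,U_{<a})\,B_a(b,U_{>a})\Big],\\
Y_j(b,U)&=G(k+q_j+q_U)\,X_j(b,U),\\
B_a(b,U)&=\kappa\,v(q_U)\,Y_a(b,U).
\end{aligned}
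\tag{7}
$$

Here $U_{<a}$ and $U_{>a}$ are the parts of $U$ below and above $a$, and $X_j(j,\emptyset)=1$. The only exceptions are $Y_0(0,\emptyset)=1$ and $Y_0(b,\emptyset)=0$ for $b>0$.

**Theorem 2.** *The nodes $X_0(b,\emptyset)$, $1\le b\le n$, are the self-energy integrands of all orders up to $n$. Together they require at most $6n2^n+3$ additions and multiplications. In the momentum-time representation, the size is $O(n^22^n)$.*

*Proof.* The first claim is Theorem 1 for the chain numbering.

Put $m=b-j$ and $z=m-|U|$. For $m\ge1$, the triple $X,Y,B$ at $(j,b,U)$ takes at most $3z+2\cdot\mathbf 1_{b\in U}+2$ operations. The sum over $U$ is $\tfrac32(m+2)2^m$, and this bound also holds for $m=0$. There are $n-m+1$ pairs $(j,b)$ for each $m$, so the total is at most

$$
\frac32\sum_{m=0}^n(n-m+1)(m+2)2^m=6n2^n+3 .
$$

There are fewer than $2^{n+2}$ index triples $(j,b,U)$. Restoring the vertex indices of Eq. (5) costs $O(n^2)$ operations for each. ∎

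As a hand check, setting $G=v=\kappa=1$ in Eq. (7) gives $2,6,42$ for $n=1,2,3$. These are the numbers of 1PI diagrams, tadpoles included. They follow by Dyson's equation from the known counts $2,10,74,706,\dots$ of connected diagrams [10,14]. At higher orders the comparison is as follows.

| Order $n$ | 1PI diagrams | Operations in Eq. (7), at most |
|---|---|---|
| 6 | 72,486 | 2,307 |
| 8 | 21,573,054 | 12,291 |
| 10 | 9,565,348,806 | 61,443 |

### E. General and crossing-symmetric interactions

Combining direct and exchange diagrams at equal momenta produces useful sign cancellations [15,16]. The parquet graphs of Ref. [1] have this property, but Eq. (5) does not enforce it. A second traversal recovers it.

Let $U(1,2\to3,4)$ be any instantaneous, momentum-conserving two-body vertex. Each argument consists of a momentum and an internal index, such as spin, with a fixed finite range. The fermion lines run $1\to3$ and $2\to4$, and $U(1,2\to3,4)=U(2,1\to4,3)$. Take $G$ diagonal in the index. A diagram now has weight $(-1)^{n+L}\prod U\prod G$, summed over internal indices.

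**Encoding.** Contract each interaction line to a *junction* with two entrances and two exits. Starting from the incoming leg, follow the propagators in their direction.

- At a new junction $i$, write $o_i$. Explore first the exit that continues the same fermion line, and then the other exit.
- At a junction $j$ seen before, write $c_j$ and backtrack.
- At the outgoing leg, write $c_0$ and backtrack.

This search reaches every junction. No internal propagator leaves the reached set. That set has equally many entrances and exits and contains the incoming leg, so no internal propagator enters it either. Since the diagram is connected, the reached set is everything.

The word is generated by the rule $w=c_j$ or $w=o_i\,w'w''$. It contains each of $o_1,\dots,o_n,c_0,\dots,c_n$ once, with $o_i$ before $c_i$. Conversely, such a word specifies where each exit leads, and searching the resulting diagram returns the word. By Lemma 1, diagrams again correspond one to one to admissible words. We now allow $0\in C_s$, which doubles the number of states.

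**Routing.** Each junction $i$ has exactly one incoming propagator outside the search tree. Give it the momentum $q_i$ and the index $\sigma_i$, and put $q_0=k$. Let $\sigma_0$ be the external index. The propagator entering a subword that leads from $s$ to $t$ carries

$$
P(s,t)=q_{C_t\setminus C_s}-q_{A_t\setminus A_s}.
\tag{8}
$$

If $u$ is the state between $w'$ and $w''$, then $P(s,t)+q_i=P(s\oplus i,u)+P(u,t)$. This is momentum conservation at junction $i$.

**Sign.** Let $\pi(i)=j$ if the fermion line leaving the second exit of junction $i$ next uses the propagator recorded by $c_j$. Define $\pi(0)$ in the same way from the incoming leg. Every closed loop contains a non-tree propagator, so the permutation $\pi$ of $\{0,\dots,n\}$ has $L+1$ cycles. Hence $\operatorname{sgn}\pi=(-1)^{n+L}$.

Define a list $\lambda(w)$ by $\lambda(c_j)=\emptyset$ and $\lambda(o_iw'w'')=(\lambda(w'),i,\lambda(w''))$. The label $\pi(i)$ is the index of the first $c$ in $w''$. It follows that $\pi$ maps the list $(0,\lambda(w))$, term by term, to the list of indices of the letters $c$. Its sign is therefore given by the total number of inversions in these two lists.

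Both inversion counts can be read from the states. A letter $c_j$ written in state $s$ contributes $\nu(s,j)=\#\{l\in C_s:l>j\}$. Junction $i$ contributes the number $\nu(s,i,u,t)$ of inversions between different blocks of the sequence

$$
A_u\setminus A_{s\oplus i},\qquad\{i\},\qquad A_t\setminus A_u .
$$

**Recursion.** Let $F_x^\sigma(s,t)$ sum the subwords from $s$ to $t$, including the entering propagator, which has index $\sigma$ and starts at junction $x$. If $t$ is obtained from $s$ by closing only $j\geq 1$, then

$$
F_x^\sigma(s,t)=(-1)^{\nu(s,j)}\,\delta_{\sigma\sigma_j}\,G_\sigma(q_j,\tau_j-\tau_x).
$$

For $j=0$, replace $G$ by $e^{i\omega\tau_x}$. In all other cases,

$$
F_x^\sigma(s,t)=\sum_{i,u,\sigma',\sigma''}(-1)^{\nu(s,i,u,t)}\,G_\sigma\big(P(s,t),\tau_i-\tau_x\big)\,U_i\,F_i^{\sigma'}(s\oplus i,u)\,F_i^{\sigma''}(u,t).
\tag{9}
$$

The four arguments of $U_i$ are $(P(s,t),\sigma)$, $(q_i,\sigma_i)$, $(P(s\oplus i,u),\sigma')$ and $(P(u,t),\sigma'')$.

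The root is Eq. (9) for the whole word, with $\sigma=\sigma_0$ and with $G$ replaced by $e^{-i\omega\tau_i}$. All other propagators whose momentum contains no loop variable are set to zero.

**Theorem 3.** *With the alternating numbering, Eq. (9) gives a graph of size $e^{O(\sqrt n)}$ for $\Sigma^{(n)}$, with integration variables $(q_i,\sigma_i,\tau_i)$, $i\in[n]$. The same holds when $U$ is replaced by the antisymmetrized vertex*

$$
\bar U(1,2\to3,4)=\tfrac12\big[U(1,2\to3,4)-U(1,2\to4,3)\big].
$$

*Proof.* The preceding paragraphs show that each 1PI diagram occurs once, with a valid routing and the correct sign. There are $O(nS^2)$ quantities $F$, each with $O(nS)$ terms.

For the second claim, reconnect the two fermion lines at junction $i$ in the opposite way. This is an involution on numbered diagrams. It preserves the contracted graph, and hence the 1PI property, and it changes $L$ by one. The two terms of $\bar U$ at junction $i$ therefore give equal integrated sums over all numbered diagrams. Apply this at each junction in turn. ∎

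With $\bar U$, every term combines all $2^n$ direct and exchange variants of a diagram with identical propagators. The price is that the $n$ indices $\sigma_i$ are sampled along with the momenta. Appendix A extends the construction to the four-point vertex.

## V. Optimality of the Graph Size

We now work in the imaginary-time representation, with either momenta or positions. A *parse tree* is obtained by unfolding the graph from a node, keeping both inputs of each product and one input of each sum.

Call a graph *cancellation-free* if the following two conditions hold:

- In each parse tree of the root, the propagator and external leaves are exactly those of an order-$n$ diagram with some numbering.
- Every 1PI diagram is represented in this way.

Routings, interaction leaves and nonzero constants are unrestricted, and a diagram may appear many times. Numerical cancellation between diagrams is allowed. What is excluded is the generation of non-diagram terms that later cancel, as happens in determinant methods.

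The graphs of Sec. IV are cancellation-free once zero nodes are removed. So are the parquet graphs of Ref. [1], once the external factors are attached.

**Theorem 4.** *For all sufficiently large $n$, every cancellation-free graph has size $\mathcal N\ge e^{\sqrt n/15}$.*

*Proof.* Replace each propagator from time $\tau_a$ to time $\tau_b$ by a variable $y_{ab}$. Replace the external factors by $y_{0a}$ and $y_{b0}$, and all other leaves by 1. Each parse tree of the root gives a monomial of degree $K=2n+1$. We view this monomial as a directed multigraph on $\{0,\dots,n\}$. Its in-degrees and out-degrees are 1 at vertex $0$ and 2 elsewhere. We bound the number $M$ of distinct monomials from both sides.

*Lower bound on $M$.* Consider the diagrams without closed loops in which all lines open before any line closes. There are $n!$ of them, and all are 1PI. Such a diagram is recovered from its monomial by specifying a walk from $0$ that uses each edge once. The walk involves at most one binary choice at each of the vertices $1,\dots,n$. Therefore

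$$
M\ge n!/2^n\ge(n/2e)^n .
\tag{10}
$$

*Upper bound on $M$.* Call the list of in-degrees and out-degrees of a monomial its *profile*. If a graph node occurs in a parse tree of the root, then all its own parse trees have the same profile. Indeed, one can be substituted for another inside a parse tree of the root, whose profile is fixed.

Fix an integer $m\ge2$ and process a parse tree of the root from the leaves upward. Mark a tree node as soon as at least $m$ variable leaves below it are still unassigned, and assign those leaves to it. At the end, mark the root and assign it any remaining variable leaves. Since nodes have at most two inputs, each marked node receives fewer than $2m$ variables. At most $K/m+1$ nodes are marked.

The marked nodes form a rooted plane tree, labelled by nodes of the graph. There are at most $4^{r-1}$ plane trees with $r$ nodes, so there are at most $(4\mathcal N)^{K/m+1}$ such labelled trees.

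The labelled tree determines the profile of the variables assigned to each marked node. It is the profile of that node minus the profiles of its children in the tree of marked nodes. A profile with $d<2m$ edges is realized by at most $d!\le(2m)^d$ monomials, since a monomial pairs $d$ tails with $d$ heads. The degrees $d$ add up to $K$, so

$$
M\le(4\mathcal N)^{K/m+1}(2m)^K .
\tag{11}
$$

*Comparison.* Take $m=\lfloor\sqrt n/8\rfloor$, so that $(2m)^K\le\sqrt n\,(n/16)^n$. Equations (10) and (11) give

$$
\ln(4\mathcal N)\ge\frac{n\ln(8/e)-\frac12\ln n}{(2n+1)/m+1}=\left(\frac{\ln(8/e)}{16}-o(1)\right)\sqrt n .
$$

Finally, $\ln(8/e)/16>1/15$. ∎

By Theorems 1 and 4, the smallest cancellation-free graph for the order-$n$ self-energy has size

$$
e^{\Theta(\sqrt n)} .
$$

This is consistent with the exponential lower bound for monotone circuits computing the permanent [13]. The permanent prescribes a sum over all labelled terms, whereas Eq. (1) needs only one numbering of each diagram.

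## VI. Application to the Renormalized Electron Gas

The effective-mass calculation of Ref. [1] expands around a renormalized chemical potential $\mu_R$ and a screened interaction $4\pi e^2/(q^2+\lambda_R)$. Through total order $N$, it requires the coefficients

$$
\Sigma^{(n,m,l)}=\partial_{\mu_R}^m\,\partial_{\lambda_R}^l\,\Sigma^{(n)},\qquad n+m+l\le N,
\tag{12}
$$

together with their first derivatives in $k$. The external frequency enters only through the external leaves.

As in Ref. [1], we obtain the derivatives by Taylor-mode automatic differentiation. Our graphs contain only sums and products, so ordinary truncated polynomial arithmetic suffices [17]. For $l$ derivatives in one parameter, its overhead is $O(l^2)$. This standard bound is already below the $e^{\sqrt l}$ growth reported in Ref. [1].

**Corollary.** *Given the Taylor coefficients of the leaves, the integrands of all coefficients in Eq. (12), and of their first derivatives in $k$, can be evaluated together in $e^{O(\sqrt N)}$ operations. With the chain numbering, $O(N^22^N)$ operations suffice.*

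*Proof.* The structure of the graph does not depend on $\mu_R$, $\lambda_R$ or $k$. At order $n$, replace each node by its Taylor polynomial of total degree $d=N-n$ in $(\delta\mu,\delta\lambda)$ and of degree one in $\delta k$. The number of pairs of monomials in two variables with combined degree at most $d$ is $\binom{d+4}{4}$. Each node therefore costs $O\big(\binom{d+4}{4}\big)$ operations, and Theorem 1 gives the first claim.

For the second claim, Theorem 2 bounds the cost by a constant times

$$
\sum_{n=1}^N n^22^n\binom{N-n+4}{4}\le N^22^N\sum_{d\ge0}\binom{d+4}{4}2^{-d}=32N^22^N .\qquad∎
$$

With the chain numbering, including every counterterm thus changes the cost bound by only a constant factor.

## VII. Conclusion and Outlook

The integrand of order-$n$ many-electron perturbation theory can be evaluated in $e^{O(\sqrt n)}$ operations. This improves on the factorial input of parquet graphs in momentum space and on the exponential cost of combinatorial summation in real space. For cancellation-free graphs in imaginary time, the exponent $\sqrt n$ is optimal. Equation (7) provides a short momentum-space recursion for the orders used in practice.

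The total cost of a Monte Carlo calculation also depends on the variance, which changes with the numbering and the routing. Kozik found that symmetrizing over numberings repaid its extra cost in a Hubbard-model calculation [5]. Whether our graphs shorten a calculation of the effective mass at fixed accuracy must therefore be tested numerically.

Two analytical questions remain. The constants in the upper and lower exponents are far apart, and better numbering trees may narrow the gap. Also, Theorem 4 uses the time labels on the propagators, so it leaves open whether still smaller graphs exist in the pure momentum-frequency representation.

## Appendix A: The Four-Point Vertex

Reference [2] also extracts the effective mass from the four-point vertex. We show that Theorem 3 extends to 1PI diagrams with $n$ interactions, incoming momenta $k_1,k_2$ and outgoing momenta $k_3,k_4$.

Run the search of Sec. IV E from leg 1. No internal propagator leaves the reached set $R$. If $R$ were a proper subset of the junctions, at least one internal propagator would enter it. The set $R$ already has one incoming external leg and at most two outgoing ones. Balancing entrances and exits then allows exactly one entering propagator. This propagator would be a bridge, contrary to the 1PI condition. The search therefore reaches every junction.

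Leg 2 is the non-tree entrance of some junction $i_*$. The word contains no $c_{i_*}$, and it has one terminal letter for each outgoing leg. To apply Lemma 1, place $i_*$ last in the closing order. For each value of $i_*$, use Eq. (9) with these changes:

- The states carry two flags recording which outgoing legs have been used. These legs contribute $k_3$ and $k_4$ to the first sum in Eq. (8).
- Set $q_{i_*}=k_2$, fix $\sigma_{i_*}$, and attach the external factor of leg 2 at junction $i_*$. The other $n-1$ variables $q_j$ are the loop momenta.
- In the inversion count, treat leg 3 as $c_0$ and leg 4 as $c_{i_*}$.

The permutation $\pi$ then has $L+2$ cycles if leg 1 continues to leg 3, and $L+1$ cycles otherwise. The Feynman sign is $(-1)^{n+L}$ with an extra minus sign in the second case, so it always equals $-\operatorname{sgn}\pi$. Criterion (B) removes the reducible diagrams as before. Adding the $n$ graphs, one for each $i_*$, gives size $e^{O(\sqrt n)}$.

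## Appendix B: Fully Irreducible Topologies

Join two open fermion lines by $n\ge4$ interactions. Let the first line meet them in the order $1,\dots,n$, and the second in the order given by a permutation $\rho$. A set of interactions that forms $a$ consecutive runs on the first line and $b$ on the second has $2a+2b$ legs. It has at most four legs only if it is an interval on both lines.

The permutation $\rho$ is called *simple* if the only such sets are the singletons and the whole set. In that case the diagram has no self-energy insertion and no nontrivial four-point subdiagram. It is also irreducible in all three two-particle channels, since a two-particle cut would split it into two parts with four legs each.

The number of simple permutations is asymptotic to $n!/e^2$ [18]. The parquet equations cannot build these diagrams from lower-order ones. Any graph that supplies each of them through a separate node therefore has size $\Omega(n!)$.
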